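# Born-Infeld Type Gravity with a Unique Vacuum and a Two-Derivative Graviton around Black Holes and Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Born-Infeld gravity of Güllü, Şişman and Tekin has one viable vacuum and propagates only a massless graviton about it. We construct $n$-dimensional metric theories with infinitely many curvature terms that have exactly one maximally symmetric solution for every value of the bare cosmological constant, with a unitary massless graviton. Their linearized field equations remain of second order far from the vacuum: for arbitrary perturbations of every FLRW spacetime when $n\ge5$, and of every spherically symmetric spacetime when $n\ge7$. These properties survive every truncation of the curvature expansion. We prove that both bounds on the dimension are optimal. As an application, we obtain the perturbation equations of regular black holes and show that an inner horizon prevents the kinetic term of the tensor graviton from being positive everywhere.

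## I. Introduction

In [1], extending the four-dimensional work [2], Güllü, Şişman and Tekin built a Born-Infeld (BI) gravity with Lagrangian $\sqrt{-\det(g+\gamma A)}$, where $A_{\mu\nu}$ is quadratic in the curvature. For a restricted range of the bare cosmological constant $\Lambda_0$, exactly one of its vacua is viable, and the linearized equations there are Einstein's. Ghostlike vacua remain, and nothing excludes fourth derivatives around a black hole or an expanding universe. Unitarity of the truncated theories for $n>4$ was left open.

Here we construct theories of the metric and the Riemann tensor, in $n\ge4$ dimensions, with the following properties:

1. The Lagrangian is analytic at zero curvature and begins with the cosmological Einstein theory.
2. For every real $\Lambda_0$ there is exactly one maximally symmetric solution. Its only excitation is a unitary massless graviton.
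3. For $n\ge5$, the complete linearized equations are of second order around every FLRW spacetime.
4. For $n\ge7$, the same holds around every spacetime with spherical, planar or hyperbolic symmetry, static or not. The perturbation need have no symmetry.
5. All of this holds at every truncated order in the curvature.

The main new results are properties 3 and 4 and the optimality of the numbers 5 and 7.

Lovelock theories [3] have second-order equations on all backgrounds, but they stop at order $n/2$ in the curvature. Quasi-topological gravities [4] exist at all orders [5], and suitable infinite sums of them have a unique vacuum and regular black holes [6]. Their defining property, however, concerns only metrics that are themselves spherically symmetric [7].

Less is known once the symmetry is broken. The five-dimensional cubic theory has second-order linearized equations on conformally flat backgrounds [8]. Slow rotation obeys a second-order equation in cubic and suitable quartic theories [9]. In the cosmological gravities of [10], scalar perturbations have at most two time derivatives, but higher spatial derivatives occur. The four-dimensional regular black holes of [11] have second-order radial master equations, derived from an action that is not analytic at zero curvature.

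Murcia [12] recently showed that quasi-topological theories with second-order traced equations stop at order $\lfloor(n+1)/2\rfloor$. He asked for a preferred subclass that exists at all orders and is suited to nonspherical perturbations. Property 4 provides one. Tensor modes of cosmological gravities are also studied in [13]. We know that work only in part, and claim no priority for the $n=4$ case of our optimality result.

Section II defines the action and states the results. Section III derives the linearized equations and the vacuum. Sections IV and V construct the Lagrangian for spherical and cosmological backgrounds, and Section VI studies the sign of the kinetic term. Appendix A treats $n=7,8,9$, and Appendix B proves optimality.

## II. Constructing the Action

We consider

$$
I=\frac1{\kappa\gamma}\int d^nx\sqrt{-g}\,\big[n(n-1)L(\mathcal R)-2\lambda_0\big],\qquad \mathcal R^{ab}_{cd}=\frac\gamma2R^{ab}{}_{cd},\tag{1}
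$$

with $\kappa,\gamma>0$ and $\lambda_0=\gamma\Lambda_0$.

### A. Double forms

A double form of type $(p,q)$ is a tensor antisymmetric in $p$ lower and in $q$ upper indices. The product is the antisymmetrized tensor product. Forms of type $(p,p)$ are said to have degree $p$, and they commute. The metric $g$ has degree one and $\mathcal R$ has degree two.

Let $e_a$ be the projector on the $a$-th direction of an orthonormal frame, so that $e_a^2=0$ and $g=\sum e_a$. A *diagonal* curvature tensor has the form $2\sum_{a<b}K_{ab}e_ae_b$.

For $\omega$ of degree $p\le n$ define

$$
\langle\omega\rangle=\frac{(n-p)!}{n!}\,\delta^{a_1\dots a_p}_{b_1\dots b_p}\,\omega^{b_1\dots b_p}_{a_1\dots a_p},\tag{2}
$$

and extend linearly. Then $\langle1\rangle=1$ and $\langle g\omega\rangle=\langle\omega\rangle$ for $p<n$, so factors of $g$ may be omitted inside brackets. The $m$-th Lovelock density is $\langle\mathcal R^m\rangle$, which exists only for $2m\le n$.

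We use the cancellation law [14]: *multiplication by $g^l$ is injective on forms of type $(p,q)$ if $p+q+l\le n$.* It implies that the pairing $\langle\omega\omega'\rangle$ is nondegenerate in degree $p\le n/2$. The pairing is also nondegenerate on symmetric tensors and on curvature tensors, being a nonzero multiple of the usual contraction on each piece of the trace decomposition.

### B. The backgrounds

A background of *class $s$* is a warped product of an $s$-dimensional base with a fibre of constant curvature. Class 0 means maximally symmetric, class 1 means FLRW, and class 2 means spherical, planar or hyperbolic symmetry. Each class contains the preceding one.

With $\pi$ the projector on the base, the curvature is

$$
\nu=\psi g^2+2bg+w\pi^2,\tag{3}
$$

where $b$ is a symmetric tensor on the base. For $s=2$ and diagonal $b$, with base indices $A=1,2$ and fibre indices $i,j$,

$$
K_{ij}=\psi,\qquad K_{Ai}=\psi+b_A,\qquad K_{12}=\psi+b_1+b_2+w .
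$$

Let $\mathcal N$ be the space of tensors (3) with fixed $\pi$. Omitting $g$, write $\nu=\psi+\theta$ with $\theta=2b+w\pi^2$. Forms on the base vanish above degree $s$. Hence $\mathcal N$ is a commutative algebra whose elements have degree at most $s$, and $\theta^{s+1}=0$. For any analytic function $G$ we can therefore define

$$
G(\nu)=G(\psi)+G'(\psi)\theta+\tfrac12G''(\psi)\theta^2\in\mathcal N.\tag{4}
$$

Every derivation $\delta$ obeys the chain rule $\delta G(\nu)=(\delta\nu)G'(\nu)$, because $(\delta\theta)\theta^s=0$. Inside brackets, factors from $\mathcal N$ are always multiplied first.

### C. The results

Given $F(x)=x+\sum_{m\ge2}F_mx^m$, we require

$$
L(\nu+E)=\langle F(\nu)\rangle+\langle F'(\nu)E\rangle+\tfrac12\langle F''(\nu)EE\rangle+O(E^3)\tag{5}
$$

for every $\nu$ of class $s$ and *every* curvature tensor $E$. This is how the series $\langle F(\mathcal R)\rangle$ would expand if all its terms existed. The right side has degree at most $s+4$, whatever $F$ is. Continuing a Lovelock density below its critical dimension is an idea that goes back to Oliva and Ray [4]. Define

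$$
h(x)=\frac{nF(x)-2xF'(x)}{n-2}.\tag{6}
$$

In Results 1 and 2 we assume $n\ge4,5,7$ for $s=0,1,2$, respectively.

**Result 1.** *Let $F$ be real analytic on an open interval $J\ni0$. There is a scalar $L(\mathcal R)$ obeying (5), smooth on an open set whose class-$s$ curvatures are exactly those with $\psi\in J$. Near zero curvature it is a convergent series $\sum F_mZ_m$, where $Z_m$ is a polynomial invariant of order $m$ that obeys (5) for the function $x^m$.*

**Result 2.** *Let $L$ obey (5), and perturb a class-$s$ metric arbitrarily at order $\varepsilon$. Let $E$ be the change in the orthonormal-frame components of $\mathcal R$. The field equations are $\mathcal G_{ab}+\Lambda_0g_{ab}=\frac\kappa2T_{ab}$, where for every symmetric tensor $k$*

$$
\mathcal G^{ab}k_{ab}=-\frac{n(n-1)(n-2)}{2\gamma}\Big[\langle k\,h(\nu)\rangle+\langle k\,h'(\nu)E\rangle\Big]+O(\varepsilon^2).\tag{7}
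$$

*No derivative of $E$ appears, so the linearized equations are of second order.*

**Result 3.** *Let $L$ be built from metric contractions of the Riemann tensor and be analytic at zero curvature. Suppose that its linearized equations are of second order on all backgrounds of class 1 with $n=4$, or of class 2 with $4\le n\le6$. Then all terms of $L$ of order $m>n/2$ vanish on those backgrounds.*

Backgrounds are not required to solve the vacuum equations, since matter may be present.

Our BI model takes $J=(-1,1)$ and

$$
h(x)=\frac{x}{\sqrt{1-x^2}}=\sum_mh_mx^m,\qquad F_m=\frac{n-2}{n-2m}\,h_m .\tag{8}
$$

If $n\equiv2\pmod4$, the single term $m=n/2$ is deleted from both $h$ and $F$. The function (8) is the constitutive law of BI electrostatics, and it is among the choices made in [6]. The resulting Lagrangian is not the square root of the determinant of a polynomial tensor. Section III C shows that this departure from [1] is unavoidable.

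For $s=0$, Result 1 is elementary. With $\rho=\langle\mathcal R\rangle$, take

$$
L=F(\rho)+\tfrac12F''(\rho)\big(\langle\mathcal R^2\rangle-\rho^2\big),
$$

an $f(\text{Lovelock})$ theory of the kind studied in [15]. For $s>0$ the difficulty is that $\psi$ and $\pi$ are not smooth functions of the curvature where the symmetry is enhanced, so (5) cannot serve as a definition.

## III. Vacuum and Spectrum

### A. The linearized equations

We prove Result 2. Let $P=\partial L/\partial\mathcal R$, and let $\partial$ denote the action of $k^a_b$ on the upper indices of a form, extended as a derivation. Under $\delta g_{ab}=k_{ab}$, the standard variation is, up to a total derivative,

$$
\delta(\sqrt{-g}\,L)=\tfrac12\sqrt{-g}\,\big(L\operatorname{tr}k-P\cdot\partial\mathcal R\big)+\big(\text{a term proportional to }k^{ab}\nabla^c\nabla^dP_{acdb}\big).\tag{9}
$$

Choose frames depending smoothly on $\varepsilon$, and let $\nu$ keep its background frame components. Then $\mathcal R=\nu+E$ with $E=O(\varepsilon)$. Write $[G]$ for $G(\nu)$ padded with powers of $g$ to degree $s$. By (5),

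$$
P\cdot Y=\langle\Xi Y\rangle+O(\varepsilon^2),\qquad \Xi=g^2[F']+[F'']E .
$$

**The derivative term.** Let $D$ be the exterior covariant derivative of the perturbed metric. The divergence of $P$ is a contraction of $D\Xi$ with a generalized Kronecker delta. The chain rule, with powers of $g$ restored, reads

$$
g^2D[G]=(D\nu)[G'].\tag{10}
$$

The Bianchi identity gives $D\nu=-DE$. Therefore

$$
D\Xi=(D\nu+DE)[F'']+(D[F''])E=(D[F''])E .
$$

By (10), $g^2D[F'']=O(\varepsilon)$. The form $D[F'']$ has type $(s+1,s)$ and $n\ge2s+3$, so the cancellation law gives $D[F'']=O(\varepsilon)$. Thus $D\Xi=O(\varepsilon^2)$, and the last term of (9) does not contribute.

**The algebraic term.** For $\omega$ of degree $p<n$, expanding the Kronecker delta along one row gives

$$
\langle\partial\omega\rangle=\langle\omega\rangle\operatorname{tr}k-(n-p)\langle k\omega\rangle .
$$

Hence $\hat\partial\omega=\partial\omega-p\,k\omega$ is a derivation satisfying $\langle\hat\partial\omega\rangle=\langle\omega\rangle\operatorname{tr}k-n\langle k\omega\rangle$. It is compatible with omitting $g$, since $\hat\partial g=k(1-g)$.

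Put $\Phi=F(\nu)+F'(\nu)E$. Through first order, $L=\langle\Phi\rangle$, and the chain rule gives

$$
P\cdot\partial\mathcal R=\langle\hat\partial\Phi\rangle+2\langle k\,\Xi\,\mathcal R\rangle .
$$

With $g$ omitted, no term here has degree above $\max(2s+3,s+4)\le n$. Consequently

$$
L\operatorname{tr}k-P\cdot\partial\mathcal R=\langle k(n\Phi-2\Xi\mathcal R)\rangle=(n-2)\big\langle k\big(h(\nu)+h'(\nu)E\big)\big\rangle ,
$$

which is (7).

### B. Determining the vacuum

For $\nu=xg^2$, Eq. (7) gives the vacuum equation and the linearized cosmological Einstein equations with a rescaled coupling:

$$
h(x)=\frac{2\lambda_0}{(n-1)(n-2)},\qquad \frac1{\kappa_{\rm eff}}=\frac{h'(x)}\kappa .\tag{11}
$$

The series (8) contains only odd powers, with nonnegative coefficients. Thus $h'\ge1$, and $h$ maps $(-1,1)$ bijectively onto $\mathbb R$. Every truncation also has $h'\ge1$ and maps $\mathbb R$ bijectively onto $\mathbb R$.

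*For every $n\ge4$ and every real $\lambda_0$, the model (8) and each of its truncations have exactly one maximally symmetric solution, and its only excitation is a unitary massless graviton.*

### C. Why a polynomial determinant is not enough

Consider the action of [1] with any polynomial $A_{\mu\nu}$ that is independent of $\lambda_0$ and gives Einstein's theory at lowest order. On $\mathcal R=xg^2$, write $g+\gamma A=\varphi(x)g$, where $\varphi(0)=1$ and $\varphi'(0)>0$. Then $n(n-1)F=2(\varphi^{n/2}-1)$, and the vacuum equation is

$$
v(x)\equiv\varphi^{n/2-1}(\varphi-x\varphi')=1+\lambda_0 .
$$

Suppose that for all small $\lambda_0$ the vacuum near $x=0$ carries only a massless graviton. Its equivalent quadratic action is then of Einstein-Gauss-Bonnet form [1], so the Hessian of $L$ is $F''(x)\langle EE\rangle$. In a Weyl direction $A$ has no first variation, so that Hessian is $\varphi^{n/2-1}$ times a polynomial in $x$. A linear $\varphi$ would give $F''\propto\varphi^{n/2-2}$, so $\deg\varphi\ge2$.

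If $\varphi$ has a positive zero, $v$ tends to zero at the first such zero. Otherwise $v\to-\infty$ as $x\to\infty$. Since $v(0)=1$ and $v'(0)>0$, in either case *there is a second vacuum, with $h'\le0$, for every small $\lambda_0$.*

The four-parameter theory of [1] has $\varphi=(1+\frac{n-1}2x)^2$. Applying Result 1 to its $F$ gives a theory with the same vacua and propagators for $1+\frac{n-1}2x>0$, which in addition has properties 3 and 4.

## IV. The Graviton around Spherically Symmetric Backgrounds

Let $s=2$ and $n\ge7$. We need an invariant symmetric five-linear form $\mu$ on curvature tensors such that

$$
\mu(\nu_1,\nu_2,\nu_3,X,Y)=\langle(\nu_1\nu_2\nu_3)XY\rangle\tag{12}
$$

whenever the $\nu_i$ belong to a common $\mathcal N$. For $n\ge10$, take $\mu=\langle X_1X_2X_3X_4X_5\rangle$. Appendix A constructs $\mu$ for $n=7,8,9$.

### A. The Lagrangian

Define an operator $\mathsf T$ on curvature tensors, linear in $\mathcal R$, by $\langle(\mathsf TX)Y\rangle=\langle\mathcal RXY\rangle$. Set

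$$
u=zg^2-\mathcal R,\qquad y=(z-\mathsf T)^{-1}g^2 .
$$

The Lagrangian is

$$
L=\oint\frac{dz}{2\pi i}\,F(z)\,\mu(u,u,y,y,y).\tag{13}
$$

The factor multiplying $F$ is a polynomial divided by $\det(z-\mathsf T)^3$. For now, let the contour enclose the spectrum of $\mathsf T$. This is possible for all curvatures if $F$ is entire, and for small curvature in general. Expanding in $1/z$ gives the convergent series $\sum F_mZ_m$, where $Z_m$ is the coefficient of $z^{-m-1}$ in $\mu(u,u,y,y,y)$.

To verify (5), note that $\langle uyX\rangle=\langle X\rangle$ for every curvature tensor $X$. In particular, $\langle uyy\rangle=\langle y\rangle$. At $\mathcal R=\nu$ we have $u_0=z-\nu$ and $y_0=(z-\nu)^{-1}\in\mathcal N$. Write $u=u_0-E$ and $y=y_0+Y$, with $Y=O(E)$.

Through second order, each term of $\mu$ has at least three arguments in $\mathcal N$. So (12) applies, and

$$
\begin{aligned}
\mu(u,u,y,y,y)&=\langle y_0\rangle-2\langle y_0^2E\rangle+3\langle Y\rangle+\langle y_0^3EE\rangle-6\langle y_0EY\rangle+3\langle u_0YY\rangle+O(E^3),\\
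\langle uyy\rangle&=\langle y_0\rangle-\langle y_0^2E\rangle+2\langle Y\rangle-2\langle y_0EY\rangle+\langle u_0YY\rangle+O(E^3).
\end{aligned}
$$

Adding $0=3\langle y\rangle-3\langle uyy\rangle$ to the first line removes $Y$ entirely:

$$
\mu(u,u,y,y,y)=\langle y_0\rangle+\langle y_0^2E\rangle+\langle y_0^3EE\rangle+O(E^3).\tag{14}
$$

This is the cancellation behind the third-order Newton-Schulz iteration $y\mapsto3y-3uy^2+u^2y^3$ for an inverse. Cauchy's formula turns (14) into (5).

### B. Extension to large curvature

At large curvature, eigenvalues of $\mathsf T$ other than $\psi$ may reach a singularity of $F$. They can be left outside the contour, because the displayed terms of (14) are singular only at $z=\psi$.

Let $\Gamma$ be a circle with real centre, bounding a closed disc on which $F$ is holomorphic and whose real points lie in $J$. Let $U_\Gamma$ be the set of curvatures for which

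$$
\det(z-\mathsf T)\ne0\ \text{ on }\Gamma,\qquad \Big|\oint_\Gamma\frac{dz}{2\pi i}\,\mu(u,u,y,y,y)-1\Big|<\frac12 .
$$

At $\mathcal R=\nu$, this integral is 1 if $\psi$ is inside $\Gamma$ and 0 otherwise. So (13), integrated over $\Gamma$, obeys (5) throughout $U_\Gamma$. The sets $U_\Gamma$ cover precisely those $\nu$ with $\psi\in J$.

Each $U_\Gamma$ is defined by open conditions on the same finitely many polynomial invariants, namely the coefficients of the rational function $\mu(u,u,y,y,y)$. Glue the local Lagrangians with a smooth partition of unity in these invariants, using a single circle near zero curvature. They agree through second order at every $\nu$, so the result obeys (5). This proves Result 1 for $s=2$.

## V. The Graviton around Cosmological Backgrounds

For $n\ge7$, FLRW spacetimes are already covered. To reach $n=5,6$, take $s=1$ and write $\mathcal R=gQ+C$, where $C$ is the Weyl part and $Q$ is proportional to the Schouten tensor.

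Now define $\mathsf T$ on symmetric tensors by $\langle(\mathsf Tk)k'\rangle=\langle Qkk'\rangle$, and set $u=zg-Q$ and $y=(z-\mathsf T)^{-1}g$. Take

$$
L=\oint\frac{dz}{2\pi i}\Big[F(z)\langle uuyyy\rangle-F'(z)\langle uyyC\rangle+\tfrac12F''(z)\langle yCC\rangle\Big].\tag{15}
$$

Every bracket has degree five.

The background has $C=0$, so $E=g\,\delta Q+C$. The calculation leading to (14) shows that the first term of (15) gives

$$
\langle F(\nu)\rangle+\langle F'(\nu)\delta Q\rangle+\tfrac12\langle F''(\nu)\delta Q\,\delta Q\rangle .
$$

Next, $uyy=y_0+2Y-y_0^2\delta Q+O(E^2)$, and $\langle kC\rangle=0$ for every $k$ of degree one. The second term therefore gives $\langle F''(\nu)\delta Q\,C\rangle$. The third gives $\frac12\langle F''(\nu)CC\rangle$. Their sum is (5).

Section IV B applies with $\langle uuyyy\rangle$ in place of $\mu$. This completes the proof of Result 1.

## VI. The Sign of the Kinetic Term

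Second-order equations exclude higher-derivative modes, but they do not fix the sign of the graviton's kinetic term. Equation (7) lets us compute it.

Take a tensor polarization $k=e_3-e_4$ along the fibre, and a wave covector $\xi$ orthogonal to these two directions. The principal part of $E$ is proportional to $(\xi\otimes\xi)k$, and $k^2=-2e_3e_4$. Relative to Einstein's theory, the coefficient of $\xi_a^2$ is thus multiplied by

$$
G_a=n(n-1)(n-2)\,\langle e_ae_3e_4\,h'(\nu)\rangle .
$$

For diagonal $b$, Eq. (4) gives

$$
G_1=h'+\frac{2b_2h''}{n-3},\qquad
G_{\rm fibre}=h'+\frac{2(b_1+b_2)h''}{n-3}+\frac{2wh''+4b_1b_2h'''}{(n-3)(n-4)},\tag{16}
$$

and $G_2$ follows by exchanging 1 and 2. These extend the Lovelock expressions [16] to arbitrary $h$.

On FLRW, with direction 1 as time, $b_2=w=0$ and $G_1=h'(\psi)$. *In the model (8), the tensor graviton has a positive kinetic term on every FLRW background.*

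Now let $n\ge7$ and $\lambda_0=0$, and consider

$$
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-r^2\psi/\gamma .
$$

Here $b_1=b_2=r\psi'/2$. Equation (7) with $k=e_1$ gives $h+r\,\partial_rh/(n-1)=0$, whence the known solution $h(\psi)=M/r^{n-1}$ [6]. For $M>0$ the model (8) has a regular de Sitter core, and (7) governs all its perturbations. In particular,

$$
G_1=G_2=\frac{\tau'(r)}{(n-3)r^{n-4}},\qquad \tau=r^{n-3}h'(\psi).
$$

For (8) with $n\not\equiv2\pmod4$, this equals $h'\,[1-3(n-1)\psi^2/(n-3)]$. It is positive on and outside the horizon $r_h$ exactly when $r_h^4>3(n-1)\gamma^2/(n-3)$.

No increasing $h$ can keep it positive down to an inner horizon. Indeed, $\psi'=-(n-1)M/(r^3\tau)$. If $\tau'>0$ on $[r,\infty)$, then

$$
\psi(r)=\int_r^\infty\frac{(n-1)M\,d\bar r}{\bar r^3\,\tau(\bar r)}<\frac{(n-1)M}{2r^2\tau(r)}=-\frac{r\psi'}2 ,
$$

so $f'(r)>0$. *An asymptotically flat black hole of these theories with an inner or degenerate horizon therefore has $G_1\le0$ somewhere on or outside that horizon.*

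## VII. Conclusion

The two requirements of [1], a unique vacuum and a graviton without higher-derivative partners, can be met in a much stronger form. The vacuum is unique among all maximally symmetric solutions, for all $\Lambda_0$ and at all truncated orders. The linearized equations stay of second order on all FLRW backgrounds for $n\ge5$, and on all spherically symmetric backgrounds for $n\ge7$. In lower dimensions no analytic Lagrangian achieves this with terms beyond Lovelock order that are nonzero on these backgrounds.

These are statements about linear perturbations. The full equations are of fourth order, so the strong-coupling objection of [17] still applies. Section VI also shows that second-order equations do not imply stability.

The nonlocal completion of [18] is designed to remove strong coupling. Its argument against extra modes assumes that $\nabla^c\nabla^dP_{acdb}$ vanishes on the perturbation, and for black holes it was therefore restricted to spherical perturbations. For $n\ge7$, the densities $Z_m$ supply that hypothesis for all linear perturbations.

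## Appendix A: The Five-Linear Form for $n=7,8,9$

All statements here are polynomial identities, so we may use Euclidean signature.

### 1. Reduction to three invariants

It suffices to find a quintic invariant obeying (5) for the function $x^5$, since its polarization satisfies (12).

Write $\mathcal R=\rho g^2+gS+C$, with $S$ and $C$ traceless. The three projections preserve $\mathcal N$. We say that an invariant *represents* $C^aS^b$ if, about every $\mathcal N$, it agrees through second order with the formal expansion of $\langle C^aS^b\rangle$. We need representatives for $a+b\le5$.

When $2a+b\le n$, the bracket itself serves. This leaves at most $C^4$, $C^3S^2$, $C^4S$ and $C^5$. Once $C^4$ is represented, we have a quartic invariant obeying (5) for $x^4$. Its polarization, evaluated on $(C,C,C,SS)$, represents $C^3S^2$, because each term through second order has two arguments in $\mathcal N$.

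Put $d=n-2$. The Weyl tensors in $\mathcal N$ are $t\Omega$, where $\Omega$ is diagonal with

$$
K_{ij}=1,\qquad K_{Ai}=-\tfrac12(d-1),\qquad K_{12}=\tfrac12d(d-1).
$$

Under $O(2)\times O(d)$, the Weyl tensors split into seven inequivalent irreducible representations. Two are the line of $\Omega$ and the tangent space of its $O(n)$ orbit. The other five are generated by the following tensors, where $\sum x_i=0$:

- $V_1$: $K_{Ai}=x_i$ and $K_{ij}=-2(x_i+x_j)/(d-2)$.
- $V_2$: $K_{1i}=-K_{2i}=x_i$.
- $V_3$: $E_{12ij}=2E_{1i2j}=\phi_{ij}$, with $\phi$ a two-form.
- $V_4$: traceless $E_{Aijk}$.
- $V_5$: Weyl tensors of the fibre.

By Schur's lemma, the Hessian of a Weyl invariant at $\Omega$ is a number on each $V_j$. If a homogeneous invariant vanishes at $\Omega$, then homogeneity and invariance also kill its gradient and its Hessian on the first two representations. We call an invariant *pure of type $j$* if at $\Omega+E$ it equals $c|E_j|^2+O(E^3)$ with $c\ne0$.

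### 2. Candidates whose error lies in $V_5$

Define $W$ of degree three by $\langle WZ\rangle=\langle CCZ\rangle$ for all $Z$ of degree three. Consider $\langle XWW\rangle$ with $X=1$ or $X=S$, and also with $X=C$ when $n\ge8$.

Set $C=\nu+E$, $X=X_0+\delta X$ and $W=g\nu^2+W_1+O(E^2)$. By the definition of $W$, the value and first variation are those of the formal $\langle XC^4\rangle$. The second-order term is

$$
2\langle X_0\nu^2EE\rangle+2\langle\delta X\,\nu^2W_1\rangle+\langle X_0W_1W_1\rangle ,\tag{A1}
$$

whereas the required term is $6\langle X_0\nu^2EE\rangle+4\langle\delta X\,\nu^3E\rangle$.

If $E_5=0$, we can write $E=gk+E'$, where every nonzero component of $E'$ carries a base index. Then $\pi^2E'=0$. With $g$ omitted, $\nu E$ therefore has degree at most three, so $W_1=2\nu E$ and (A1) is correct.

Schur's lemma forbids cross terms between $E_5$ and the other perturbations. The errors for $X=1,S,C$ are thus constant multiples of

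$$
t^2|E_5|^2,\qquad t^2\sigma|E_5|^2,\qquad t^3|E_5|^2,\tag{A2}
$$

where $\sigma$ is the fibre eigenvalue of the background $S$.

### 3. Pure quartic invariants

For $n\ge8$, the squared norm of the traceless part of $CC$ is pure of type 5. Indeed, $\Omega\Omega$ is divisible by $g$, and so is $\Omega E$ when $E_5=0$. For $E=(e_5-e_6)(e_7-e_8)$, on the other hand, $\Omega E$ has nonzero pairing with the traceless form $(e_1-e_3)(e_2-e_4)(e_5-e_6)(e_7-e_8)$.

For $n=7$ we construct all five types. Let $\mathbf C_{ab}$ be the Weyl two-forms and set $\Pi_{ab}=\mathbf C_{ac}\wedge\mathbf C_{cb}$. This vanishes on diagonal tensors, so its linearization at $\Omega$ vanishes on $V_1$, $V_2$ and $V_5$. The first Bianchi identity gives (no sum on $a,b$)

$$
\delta\Pi_{ab}=l_a\,dx^a\wedge\chi_b+l_b\,dx^b\wedge\chi_a,\qquad \chi_b=\sum_Adx^A\wedge\mathbf E_{Ab},
$$

with $l_A=12$ and $l_i=-3$.

On $V_3$ the trace of $\delta\Pi$ is $-60\,dx^1\wedge dx^2\wedge\phi\neq0$. For $E_{1345}=-E_{1453}=1$, which lies in $V_4$, the trace vanishes but $\delta\Pi_{33}\ne0$. So combinations of $|\operatorname{tr}\Pi|^2$ and $|\Pi|^2$ are pure of types 3 and 4.

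The other three types can be tested on diagonal tensors. The table gives the value at $\Omega$ and the coefficient of $\sum_{a<b}(\delta K_{ab})^2$ in each sector.

| Invariant | Value | $V_1$ | $V_2$ | $V_5$ |
|---|---|---|---|---|
| $I_1=\sum_{a<b}K_{ab}^4$ | 10170 | 84/5 | 24 | 6 |
| $I_2=(\sum_{a<b}K_{ab}^2)^2$ | 22500 | 300 | 300 | 300 |
| $I_3=\sum_a(\sum_bK_{ab}^2)^2$ | 29520 | 1104/5 | 264 | 48 |
| $I_4=\operatorname{tr}K^4$ | 48420 | 3084/5 | 444 | 12 |

To check the entries, use $(K_{12},K_{Ai},K_{ij})=(10,-2,1)$. The sums $\sum_bK_{ab}^2$ are 120 on the base and 12 on the fibre. The matrix $K$ has eigenvalues $14$, $0$, $-10$ and $-1$, the last with multiplicity four. A variation in $V_5$ lies in the $(-1,-1)$ block, and one in $V_2$ lies in the $(-10,-1)$ block. For $V_1$, a fraction $21/25$ of the squared norm lies in the $(14,-1)$ block and the rest in the $(-1,-1)$ block.

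All four are restrictions of $O(n)$ invariants. Up to factors, $I_1$ and $I_2$ come from traces of powers of the Weyl operator on two-forms, and $I_3$ from the square of $C_{acde}C_b{}^{cde}$. The sum $I_1+I_4$ comes from the trace of the fourth power of $k_{ab}\mapsto C_{acbd}k^{cd}$ on symmetric tensors.

The table is an invertible matrix. On $I_1,I_2,I_3$, the column combination $5V_1-3V_2-2V_5$ gives $(0,0,216)$, and $V_2-V_5$ gives $(18,0,216)$. So these three Hessians are independent. The combination $I_4+72I_1-\frac15I_2-8I_3$ vanishes in all three sectors and has value $540000$.

We can therefore prescribe the value and these three sectors freely, and then remove types 3 and 4. This gives pure quartics of types 1, 2 and 5.

### 4. Pure quintic invariants

Let $q$ be a pure quartic of type $j$, and let $B(C)$ be the Weyl part of the square of $C$ as an operator on two-forms. By Schur's lemma,

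$$
B(t\Omega+E_j)=\beta_0t^2\Omega+2\beta_jtE_j+O(E^2).
$$

The derivative of $q$ along $B$ is therefore $2c(\beta_0+2\beta_j)t^3|E_j|^2+O(E^3)$.

Here $\beta_0=\sum K_{ab}^3/\sum K_{ab}^2>0$ and $\beta_5=1$. For $n=7$ we have $\beta_0=31/5$, and every $\beta_j\ge-2$, because $\beta_j$ is a weighted average of the eigenvalues $10,-2,1$ of $\Omega$. So we obtain pure quintics of type 5 for $n=8,9$, and of all five types for $n=7$.

Next take $q$ of type 5 and differentiate it along the Weyl part of the action of $S$ on $C$, normalized to $(S_a+S_b)K_{ab}$ on diagonal tensors. The background value of this field is $-\sigma(d-1-2/d)\,t\Omega$, and its first-order $V_5$ part is $2\sigma E_5$. To second order the derivative is

$$
2c\,(3-d+2/d)\,t^2\sigma|E_5|^2 ,
$$

and the coefficient is nonzero for $d\ge5$. All the errors (A2) can now be subtracted.

Only $C^5$ for $n=7$ remains. Define the curvature tensor $U$ by $\langle UY\rangle=\langle CCY\rangle$. At every Weyl tensor $\nu$ of class 2, the invariant $\langle CUU\rangle$ has value $\langle\nu^5\rangle$ and first variation $5\langle\nu^4E\rangle$. Differentiating this first variation along the family of such $\nu$, the chain rule shows that the Hessian is correct whenever one argument is tangent to the family. The error is thus a combination of the five terms $t^3|E_j|^2$, and the pure quintics remove it. This completes the construction of $\mu$.

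## Appendix B: Proof that the Dimensions Are Optimal

Let $H$ be the Hessian of $L$. The fourth-order symbol of the linearized equations is proportional to $H\big((\xi\otimes\xi)k,(\xi\otimes\xi)k'\big)$. If it vanishes on a class of backgrounds, it vanishes for each Taylor term $L_m$ separately. These are polynomial identities, so we may use Euclidean signature and permute all frame directions. Taking $\xi$ along direction $a$, with $k=e_b$ and $k'=e_c$, gives

$$
\frac{\partial^2L_m}{\partial K_{ab}\,\partial K_{ac}}=0\qquad(b=c\text{ allowed})\tag{B1}
$$

at every diagonal background curvature.

**Class 1, $n=4$.** Any two spatial index pairs overlap, and so do any two pairs containing time. By (B1), $L_m$ on FLRW is affine in each of its two sectional curvatures. It therefore vanishes for $m>2$.

**Class 2.** Let $\ell(\psi,B_1,B_2,K_{12})$ be the restriction of $L_m$ to diagonal $\nu$, where $B_A=K_{Ai}$. By (B1), at $\psi=1$ it is a combination of $1$, $B_1$, $B_2$, $B_1B_2$ and $K_{12}$. Hence $\ell$ is determined by the value and the first two derivatives of $L_m$ at $g^2$.

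At $g^2$, permutation symmetry makes all first derivatives equal, and likewise all second derivatives for disjoint pairs. Euler's identity fixes both in terms of $c=L_m(g^2)$. The function $c\langle\nu^m\rangle$ has the same form and the same data, so

$$
\ell=c\,\langle\nu^m\rangle .\tag{B2}
$$

For $n=4,5$, any two fibre pairs overlap, so $\partial_\psi^2\ell=0$. But (B2) contains the term $\frac{2mc}{n(n-1)}K_{12}\psi^{m-1}$. Hence $c=0$ for $m>2$.

For $n=6$, Eq. (B1) and the fibre symmetry leave five entries of the diagonal Hessian:

$$
(12,ij),\quad(1i,2j),\quad(1i,jk),\quad(2i,jk),\quad(ij,kl).
$$

They are fixed, respectively, by $\ell_{K_{12}\psi}$, $\ell_{B_1B_2}$, $\ell_{B_1\psi}$, $\ell_{B_2\psi}$ and $\ell_{\psi\psi}$. The form $c\,m(m-1)\langle\nu^{m-2}XY\rangle$ satisfies the same conditions, so it equals $H(X,Y)$ on diagonal tensors.

Suppose $m\ge4$. Polarize $L_m$ and put $g^2$ in $m-4$ slots. This gives a symmetric four-linear form with

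$$
\mu_4(\nu,\nu',X,Y)=c\,\langle(\nu\nu')XY\rangle
$$

for diagonal arguments, whenever $\nu$ and $\nu'$ belong to the $\mathcal N$ of a common coordinate plane.

Take $X_1=e_1e_2$, $X_2=e_3e_4$ and $X_3=e_5e_6$. Each direction $a$ lies in one of these three planes, and $e_a$ annihilates the corresponding $X_j$. So $\mu_4(ge_a,X_1,X_2,X_3)=0$ for all six values of $a$. Summing over $a$,

$$
0=\mu_4(g^2,X_1,X_2,X_3)=c\,\langle e_1e_2e_3e_4e_5e_6\rangle=\frac c{6!}.
$$

Thus $c=0$, and (B2) proves Result 3.

The four-parameter theories of [1] have $F$ of degree $n$, so they fail property 3 for $n=4$ and the analogue of property 4 for $n\le6$. The minimal model of [1] is the power $n/2$ of a quadratic polynomial in $K_{12}$, so it violates (B1) in every dimension.
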